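# Absence of string order in anisotropic integer-spin Heisenberg chains: a proof for $D>1+|J^z|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ground states of the chain

$$
H=\sum_j\left[S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+J^zS^z_jS^z_{j+1}+D(S^z_j)^2\right] \tag{1}
$$

with integer spin $S$. Whether phases with hidden string order lie between the Haldane and large-$D$ phases for $S\ge2$ has been debated since 1992. Outside the perturbative regime, the evidence has been numerical or heuristic.

We prove that the string order vanishes in every translation-invariant ground state whenever $D>1+|J^z|$, for every integer $S$. No gap is assumed, and the threshold does not depend on $S$. For $S=2$ and $J^z=1$, the known numerical phase boundaries place the upper part of the XY phase, the Kosterlitz–Thouless point and the whole large-$D$ phase in this region. The proof shows that imaginary-time evolution preserves a cone of planar coherent states. Every twist operator then has a nonnegative expectation value, which is incompatible with string order. The region $D\le1+|J^z|$, including the disputed corner near $(J^z,D)=(2.4,2)$, is not decided.

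## I. Introduction

Haldane predicted that isotropic antiferromagnetic chains of integer spin have a gap [1]. The valence-bond states of Affleck, Kennedy, Lieb and Tasaki gave this prediction a concrete picture [2]. For $S=1$, the gapped phase carries a hidden order, measured by the long-distance limit of the string correlation [3]

$$
O(i,j)=\left\langle S^z_i\,e^{i\pi\sum_{k=i+1}^{j}S^z_k}\,S^z_j\right\rangle . \tag{2}
$$

In a gapped symmetric state, a nonzero limit signals a nontrivial symmetry-protected topological phase [4]. At the isotropic point such a phase is expected for odd $S$ only [5].

Oshikawa proposed that single-ion anisotropy can create string order for even $S$ as well [6]. Aschauer and Schollwöck tested this for $S=2$ with the density matrix renormalization group (DMRG) [7]. Extrapolating data at selected couplings, they concluded that string order is absent from all disordered phases, and suggested that $S=2$ is representative of higher spins. Later numerical studies disagree about part of this conclusion. The difficulty is that a very small order parameter, in a phase with a very small gap, cannot be told from zero on a finite chain.

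In this paper we prove the absence of string order in an explicit unbounded part of the phase diagram, for all integer spins at once. The argument applies equally to gapped states, gapless states and points of phase coexistence. Sections II and III recall what is known, and Section IV contains the theorem and its proof.

## II. The $S=1$ and Classical Phase Diagrams

*Spin one.* Besides the ferromagnetic and Néel phases, the $S=1$ chain has gapless XY phases and two gapped disordered phases [3,8]. The Haldane phase has string order. The large-$D$ phase is connected to the product state with all $S^z_j=0$ and has none. For $J^z=1$ they meet near $D=1$.

*Classical limit.* For $S=\infty$ the spins lie in the plane when $D>|J^z|-1$ and along the $z$ axis when $D<|J^z|-1$. Our threshold is this boundary shifted upwards by 2.

On the ferromagnetic side, no threshold can lie below the classical one. Take $J^z\le-1$ and $D\le|J^z|-1$, and use

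$$
S^x_jS^x_{j+1}+S^y_jS^y_{j+1}\ge S^z_jS^z_{j+1}-S^2 .
$$

Each bond, with half of the adjacent single-ion terms, then has energy at least $(D-|J^z|)S^2$. The fully polarized state attains this bound and has $|O(i,j)|=S^2$.

## III. Scenarios for Higher Spin

**1.** In Oshikawa's scenario [6], increasing $D$ freezes out the states $S^z=\pm S,\pm(S-1),\dots$ in turn. This gives $S-1$ intermediate phases, every second one with string order. Monte Carlo data for $S=2$ were interpreted in this way [9].

**2.** In the almost classical scenario [7,10,11], an XY phase fills the space between the Haldane and large-$D$ phases, and its upper boundary grows as $S^2$. For $S=2$ and $J^z=1$, level spectroscopy places it at $0.043<D<2.39$ [12].

**3.** Tonegawa et al. [13] later found a narrow intermediate phase for $S=2$, passing through $(J^z,D)\approx(2.2,1.8)$ and closing near $(2.64,2.19)$; see also Ref. [14]. Their criterion requires that, with twisted boundary conditions, the lowest level odd under inversion fall below the lowest even level. Kjäll et al. [15], using infinite-system DMRG, found such a phase only after adding a term $D_4\sum_j(S^z_j)^4$ with $D_4>0$.

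**4.** Rigorous results cover different ground. Expansions about the product state [16] require $D$ large compared with $S^2$ and stay inside the gapped phase. For $S=1$ the Haldane gap has recently been proved [17], with extensions to some $D\ne0$ [18,19]. The isotropic $S=1$ chain is now known to have topological index $-1$ [20]. For higher spins, the isotropic index $(-1)^S$ is known under a gap hypothesis [21]. To our knowledge, no earlier theorem excludes string order in the anisotropic chain with $S\ge2$ outside the perturbative regime.

## IV. String Order for $D>1+|J^z|$

**1. Definitions and result.** A state $\omega$ of the infinite chain is a *ground state* if $\omega(A^\dagger[H,A])\ge0$ for every local operator $A$. It is *periodic* if it is invariant under translation by some number of sites. Local limits of translation-invariant ground states of rings are examples. So are local limits of open-chain ground states averaged over position.

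For a real sequence $\theta=(\theta_j)$ of finite support, define the twist operator

$$
U(\theta)=e^{i\theta\cdot S^z},\qquad \theta\cdot S^z=\sum_j\theta_jS^z_j .
$$

The string in Eq. (2) may be chosen to include none, one or both of its end sites. For $S\ge2$ these choices differ by more than a sign [7]. We treat them together by allowing general end operators.

**Theorem.** *Let $S$ be a positive integer, let $D>1+|J^z|$, and let $\omega$ be a periodic ground state of (1).*

*(a) $\omega(U(\theta))\ge0$ for every $\theta$ of finite support.*

*(b) Let $A$ and $B$ be functions of finitely many $S^z_j$, with $A$ odd under $S^z\to-S^z$. Let $B_r$ be the translate of $B$ by $r$ sites. Then*

$$
\lim_{r\to\infty}\omega\!\left(A\,e^{i\pi\sum_{k=1}^{r}S^z_k}\,B_r\right)=0 . \tag{3}
$$

*In particular, $O(i,j)\to0$ as $j-i\to\infty$ for all three choices of string. Also $\omega(S^z_iS^z_j)\to0$.*

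*(c) Suppose that $\omega$ is invariant under rotations about the $z$ axis and under the $\pi$ rotation about the $x$ axis. Suppose also that it is gapped, meaning that for some $\gamma>0$ and all local $A$,*

$$
\omega(A^\dagger[H,A])\ge\gamma\left[\omega(A^\dagger A)-|\omega(A)|^2\right].
$$

*Then its $\mathbb Z_2\times\mathbb Z_2$ topological index is trivial.*

Several ingredients have precedents. Twist operators diagnose topological phases in Ref. [22]. Auxiliary fields and coherent-state diffusions for spins appear in Ref. [23], and positivity from an even power is familiar from sign-free fermion models [24]. Ellison et al. showed that nonnegativity in a symmetry-adapted basis obstructs topological order of this kind [25]. Tasaki used separated insertions together with energy minimization to control all translation-invariant ground states of the $S=1$ chain [18]. The new steps are the invariant cone for (1), the inequality of Lemma 3, and the selection rule without a gap in paragraph 6.

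**2. An invariant cone.** Realize a spin $S$ as the symmetric part of $2S$ spins $\frac12$. The coherent states in the $xy$ plane are

$$
|\varphi\rangle=v_\varphi^{\otimes2S}
=2^{-S}\sum_{m=-S}^{S}\binom{2S}{S+m}^{1/2}e^{-im\varphi}|m\rangle,
\qquad
v_\varphi=\frac1{\sqrt2}\begin{pmatrix}e^{-i\varphi/2}\\ e^{i\varphi/2}\end{pmatrix}.
$$

Because $2S$ is even,

$$
\langle\varphi|\varphi'\rangle=\cos^{2S}\frac{\varphi-\varphi'}2\ge0 . \tag{4}
$$

On a finite set of sites, let $K$ be the cone of vectors $\int\nu(d\varphi)\bigotimes_j|\varphi_j\rangle$, where $\nu$ is a finite positive measure on the angles. It has three elementary properties.

- Any two vectors of $K$ have a nonnegative scalar product, by (4).
- $K$ spans the Hilbert space over $\mathbb C$, by Fourier inversion.
- The overlap with $|0\cdots0\rangle$ is a fixed positive multiple of the mass of $\nu$. Hence it is positive on $K\setminus\{0\}$, and $K$ is closed.

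Operators that preserve $K$ are therefore stable under products, positive averages and limits.

**Lemma 1.** *Every $U(\theta)$ preserves $K$. Moreover, let*

$$
\mathcal H=\sum_{b=(j,k)}\left[J^\perp_b(S^x_jS^x_k+S^y_jS^y_k)+J^z_bS^z_jS^z_k\right]+\sum_jD_j(S^z_j)^2
$$

*on a finite graph, with real couplings satisfying $D_j\ge\frac12\sum_{b\ni j}(|J^\perp_b|+|J^z_b|)$ for all $j$. Then $e^{-t\mathcal H}$ preserves $K$ for all $t\ge0$.*

*Proof.* The real plane $\{(z,\bar z):z\in\mathbb C\}\subset\mathbb C^2$ consists of the nonnegative multiples of the vectors $v_\varphi$. It is mapped into itself by $\sigma^x$, $\sigma^y$ and $i\sigma^z$.

Let $X$ be any real linear combination of the operators $S^x_j$, $S^y_j$ and $iS^z_j$. Then $e^X$ maps a product of planar coherent states to a positive multiple of another such product. Thus $e^X$ preserves $K$, which covers $U(\theta)$. Averaging over a standard Gaussian variable $\xi$ shows that

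$$
e^{tX^2}=\mathbb E_\xi\,e^{\sqrt{2t}\,\xi X}
$$

also preserves $K$.

For a bond $(j,k)$, let $s$ and $s'$ be the signs of $J^\perp$ and $J^z$. The identity $(S^x)^2+(S^y)^2=S(S+1)-(S^z)^2$ gives

$$
\begin{aligned}
&-J^\perp(S^x_jS^x_k+S^y_jS^y_k)-J^zS^z_jS^z_k\\
&\quad=\frac{|J^\perp|}2\left[(S^x_j-sS^x_k)^2+(S^y_j-sS^y_k)^2\right]
+\frac{|J^z|}2\,(iS^z_j+is'S^z_k)^2\\
&\qquad+\frac{|J^\perp|+|J^z|}2\left[(S^z_j)^2+(S^z_k)^2\right]-|J^\perp|S(S+1).
\end{aligned} \tag{5}
$$

After summing over bonds, the terms $(S^z_j)^2$ in the last line combine with $-D_j(S^z_j)^2$ into a nonnegative multiple of $(iS^z_j)^2$. So $-\mathcal H$ is a constant plus a sum of squares $X^2$ of the above type. The Lie–Trotter formula completes the proof. ∎

**3. Finite rings.** Lemma 1 already gives an exact statement about the levels compared in Ref. [13]. Twisted boundary conditions reverse the transverse coupling on the bond $(L,1)$.

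**Proposition 2.** *Let $D\ge1+|J^z|$. On a periodic or twisted ring of any length $L\ge3$, the lowest energy is attained by a vector $\Psi\in K$ that has total $S^z=0$ and is even under $j\to L+1-j$. In particular, $\langle\Psi|U(\theta)|\Psi\rangle\ge0$ for all $\theta$, and no odd level lies below the lowest even level.*

*Proof.* Let $E$ be the lowest energy. Since $K$ spans, some $a\in K$ has a nonzero projection $\lim_{t\to\infty}e^{-t(H-E)}a$ on the ground space. This projection lies in $K$ by Lemma 1.

Average it over uniform rotations about the $z$ axis and over the inversion. Both operations preserve $K$, the ground space and the positive overlap with $|0\cdots0\rangle$. The average is therefore nonzero and has the stated properties. ∎

This alone does not exclude string order. The infinite-volume limit could be a mixture in which a trivial phase masks the negative twist expectations of a string-ordered one. We therefore need positivity in each component of the mixture.

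**4. Ground states of the infinite chain.** From now on, put

$$
\delta=D-1-|J^z|>0,\qquad C=4(2+|J^z|)S^2 .
$$

**Lemma 3.** *Let $0<\eta\le1$, and let $\theta^1,\dots,\theta^n$ have pairwise disjoint supports of at most $\ell$ sites each. Suppose that*

$$
n\ge\exp\left[\frac{16\pi^2\ell\,(C+8\ell S^2)}{\delta\,\eta^4}\right]. \tag{6}
$$

*Then every ground state $\omega$, periodic or not, satisfies*

$$
\operatorname{Re}(\zeta u)\ge-\eta,\qquad u=\frac1n\sum_{a=1}^n\omega(U(\theta^a)), \tag{7}
$$

*for each $\zeta\in\{1,i,-i\}$.*

*Proof.* We may take $|\theta^a_j|\le\pi$. Let $\Lambda$ be an interval containing all the supports. Let $H_\Lambda$ be its open-chain Hamiltonian, with lowest energy $E_\Lambda$, and put $\tilde H=H_\Lambda-E_\Lambda\ge0$. For $\tau>0$ define

$$
W(\theta)=\exp(-\tau\tilde H+i\theta\cdot S^z).
$$

The exponent has nonpositive Hermitian part, so $\|W(\theta)\|\le1$.

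*(i) Bounded excess energy.* Let $\Phi$ be a normalized ground vector of $H_\Lambda$, let $(e_k)$ be an orthonormal basis on $\Lambda$, and put $A_k=|\Phi\rangle\langle e_k|$. If $h$ is the sum of the two bonds leaving $\Lambda$, then

$$
\sum_kA_k^\dagger[H,A_k]=-\tilde H+\sum_kA_k^\dagger hA_k-h .
$$

The left side has nonnegative expectation, and $\sum_kA_k^\dagger A_k=1$. Therefore

$$
\omega(\tilde H)\le2\|h\|\le C . \tag{8}
$$

*(ii) Comparison of $W$ with $U$.* Let $\theta$ be supported on at most $\ell$ sites of $\Lambda$. For a unit vector $\psi$ and $0\le s\le1$, put

$$
\chi_s=U(s\theta)\psi,\qquad y_s=e^{s(-\tau\tilde H+i\theta\cdot S^z)}\psi-\chi_s .
$$

By the Cauchy–Schwarz inequality for the form $\tilde H$,

$$
\frac d{ds}\|y_s\|^2
=-2\tau\langle y_s,\tilde Hy_s\rangle-2\tau\operatorname{Re}\langle y_s,\tilde H\chi_s\rangle
\le\frac\tau2\langle\chi_s,\tilde H\chi_s\rangle .
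$$

The rotation changes at most $2\ell$ bonds, each by at most $4S^2$ in norm. Hence $\langle\chi_s,\tilde H\chi_s\rangle\le\langle\psi,\tilde H\psi\rangle+8\ell S^2$.

Integrate from $s=0$ to $1$, and average over the eigenvectors of the density matrix of $\omega$ on $\Lambda$. With (8) and concavity of the square root, this gives

$$
|\omega(W(\theta))-\omega(U(\theta))|\le\varepsilon:=\left[\frac\tau2(C+8\ell S^2)\right]^{1/2}. \tag{9}
$$

*(iii) A positive representation.* Put $H'=\tilde H-\delta\sum_{j\in\Lambda}(S^z_j)^2$. By Lemma 1, $e^{-tH'}$ preserves $K$. Take independent standard Gaussian vectors $\xi_1,\dots,\xi_N\in\mathbb R^\Lambda$ and define

$$
g(\xi)=\prod_{k=1}^N\left[e^{-\tau H'/N}\,U\!\left(\sqrt{2\delta\tau/N}\,\xi_k\right)\right],
\qquad M[F]=\mathbb E_\xi\left[F(\xi)\,g(\xi)\right].
$$

Both $g$ and $g^\dagger$ preserve $K$. For integrable $F$ and $G$, we claim that

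$$
|F|\le G\quad\Longrightarrow\quad\|M[F]\|\le\|M[G]\| . \tag{10}
$$

Indeed, for $a,b\in K$, any product of factors $g$ and $g^\dagger$ has a nonnegative matrix element between $a$ and $b$. Thus, for every positive integer $p$,

$$
\left|\langle a,(M[F]^\dagger M[F])^pb\rangle\right|
\le\langle a,(M[G]^\dagger M[G])^pb\rangle
\le\|a\|\,\|b\|\,\|M[G]\|^{2p}.
$$

Since $K$ spans, we can expand a top eigenvector of $M[F]^\dagger M[F]$ in vectors of $K$. Taking $p$-th roots as $p\to\infty$ proves (10).

*(iv) Twists as positive weights.* The positive function

$$
r_\theta(\xi)=\exp\left[\frac{\theta\cdot\sum_k\xi_k}{\sqrt{2\delta\tau N}}-\frac{|\theta|^2}{4\delta\tau}\right]
$$

is the density that shifts the mean of each $\xi_k$ to $\theta/\sqrt{2\delta\tau N}$. Consequently

$$
M[r_\theta]=\left[e^{-\tau H'/N}\,e^{-(\delta\tau/N)\sum_j(S^z_j)^2}\,U(\theta/N)\right]^N\longrightarrow W(\theta) \tag{11}
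$$

as $N\to\infty$. Multiplying the exponentials also gives

$$
r_\theta\,r_{\theta'}=e^{\theta\cdot\theta'/(2\delta\tau)}\,r_{\theta+\theta'} . \tag{12}
$$

Put $R=n^{-1}\sum_ar_{\theta^a}\ge0$. For $\operatorname{Re}\lambda\ge0$ we have

$$
|1-\lambda R|\le\left(1+|\lambda|^2R^2\right)^{1/2}\le1+\tfrac12|\lambda|^2R^2 .
$$

Apply (10) to this inequality and expand $R^2$ with (12). The supports are disjoint, so only the $n$ diagonal terms carry an exponential factor. Letting $N\to\infty$ and using (11) and $\|W\|\le1$, we obtain

$$
\left\|W(0)-\frac\lambda n\sum_aW(\theta^a)\right\|
\le1+\frac{|\lambda|^2}2\left(1+\frac{e^{\pi^2\ell/(2\delta\tau)}}n\right). \tag{13}
$$

*(v) Choice of parameters.* Take $\lambda=\zeta\eta/2$ and $\tau=\eta^4/[32(C+8\ell S^2)]$. Then $\varepsilon=\eta^2/8$, and by (6) the right side of (13) is at most $1+\eta^2/4$.

Evaluate the operator in (13) in the state $\omega$ and use (9). This gives

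$$
1-\frac\eta2\operatorname{Re}(\zeta u)-2\varepsilon\le1+\frac{\eta^2}4,
$$

which is (7). ∎

**5. Positivity in each component.** Let $\omega$ now be periodic. The commuting operators $S^z_j$ have a joint law $\mu$ on sequences $m=(m_j)\in\{-S,\dots,S\}^{\mathbb Z}$, with expectation $\mathbb E$. Let $\mathcal F_n$ be the $\sigma$-field generated by the $m_j$ with $j>n$. The right tail $\mathcal T=\bigcap_n\mathcal F_n$ is invariant under translations.

We use one standard fact: ground states form a face of the state space (Ref. [26], Theorem 5.3.37). That is, if a ground state is a convex combination of two states with positive weights, then both are ground states.

**Lemma 4.** *For every bounded $\mathcal T$-measurable $T\ge0$ and every $\theta$ of finite support,*

$$
\mathbb E\left[T\,e^{i\theta\cdot m}\right]\ge0 . \tag{14}
$$

*Proof.* Let $F\in\mathcal T$ have positive probability. In the Hilbert-space (GNS) representation of $\omega$, let $P_F$ be the corresponding joint spectral projection of the $S^z_j$. For every $n$, it belongs to the von Neumann algebra generated by the $S^z_j$ with $j>n$. It therefore commutes with all local operators.

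The projections $P_F$ and $1-P_F$ thus decompose $\omega$ convexly. By the face property,

$$
\omega_F(\cdot)=\omega(P_F\,\cdot\,)/\mu(F)
$$

is a ground state. Its $S^z$ law is $\mu(\cdot\,|F)$.

It suffices to show that $f=\mathbb E[e^{i\theta\cdot m}|\mathcal T]$ is almost surely real and nonnegative. Otherwise there are $\zeta\in\{1,i,-i\}$ and $0<\eta\le1$ for which the tail event

$$
G=\{\operatorname{Re}(\zeta f)<-\eta\}
$$

has positive probability.

Let $q$ be a multiple of the period that exceeds the diameter of the support of $\theta$. Denote by $\theta^k$, $f^k$ and $G^k$ the translates by $kq$ sites. Then $f^k=\mathbb E[e^{i\theta^k\cdot m}|\mathcal T]$ and $\mu(G^k)=\mu(G)$.

Choose $n$ as in (6), with $\ell$ the size of the support of $\theta$, and choose $n'\ge n/\mu(G)$. The expected number of events that occur among $G^1,\dots,G^{n'}$ is at least $n$. Some $n$ of them therefore have an intersection $F\in\mathcal T$ of positive probability. For each of these $n$ indices,

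$$
\operatorname{Re}\left[\zeta\,\omega_F(U(\theta^k))\right]=\mathbb E\left[\operatorname{Re}(\zeta f^k)\,\middle|\,F\right]<-\eta .
$$

This contradicts Lemma 3 for the ground state $\omega_F$. ∎

**6. Proof of the theorem.** Part (a) is Lemma 4 with $T=1$.

For (b), note that a bounded function $Z(m)$ is determined almost surely by its transform $\hat Z(\theta)=\mathbb E[Ze^{i\theta\cdot m}]$. By (a), the characteristic function of $\mu$ is real, so $\mu$ is invariant under $m\to-m$. Comparing transforms then shows that

$$
\hat Z\text{ is real}\quad\Longrightarrow\quad Z(-m)=\overline{Z(m)}\ \text{ almost surely}. \tag{15}
$$

By (14) and (15), *every bounded real tail function is even under $m\to-m$.*

By linearity we may take $B=e^{i\beta\cdot m}$, with $\beta$ of finite support. Put

$$
Y_r=(-1)^{m_1+\dots+m_r}B_r .
$$

These functions have modulus one, so every subsequence has a further subsequence converging weakly in $L^2(\mu)$. Let $V=V_1+iV_2$ be any such limit, with $V_1,V_2$ real. Then $|V|\le1$. We show that $V$ is even.

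First, $Y_re^{i\theta\cdot m}$ is again a twist of finite support. Passing to the limit in (14) gives

$$
\mathbb E\left[T\,V\,e^{i\theta\cdot m}\right]\ge0 \tag{16}
$$

for all $\theta$ and all bounded tail functions $T\ge0$. With $T=1$, Eq. (15) shows that $V_1$ is even and $V_2$ is odd.

Second, for fixed $n\ge1$, the function $(-1)^{m_1+\dots+m_n}Y_r$ is $\mathcal F_n$-measurable once $r$ is large. The same then holds for $(-1)^{m_1+\dots+m_n}V$, since closed subspaces of $L^2$ are weakly closed. The sign cancels in products, so $V_1V_2$ and $V_2^2$ are tail functions, up to null sets.

The product $V_1V_2$ is odd, but as a tail function it is also even. Hence $V_1V_2=0$.

Now let $T$ be the indicator of the tail event $\{V_2\ne0\}$. Then $TV=iV_2$, and (16) becomes

$$
\mathbb E\left[iV_2\,e^{i\theta\cdot m}\right]\ge0\qquad\text{for all }\theta .
$$

The left side is odd in $\theta$, because $V_2$ is odd in $m$. It therefore vanishes identically, and $V_2=0$.

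Thus $V$ is even, and $\mathbb E[AV]=0$ for odd $A$. This holds for every weak limit point, which proves (3).

The three string correlations are obtained by taking each of $A$ and $B$ to be $m_0$ or $(-1)^{m_0}m_0$. By periodicity there are only finitely many inequivalent starting sites $i$, so the convergence is uniform in $i$. Similarly, every weak limit point of $m_r$ is a real tail function and hence even. This gives $\mathbb E[m_0m_r]\to0$.

For (c), we use the main theorem of Ref. [20]. Under the stated gap and symmetry assumptions, it says that

$$
\lim_{N\to\infty}\omega\left(\exp\left[-\frac{2\pi i}N\sum_{j=0}^NjS^z_j\right]\right)
$$

exists, belongs to $\{-1,1\}$, and equals Ogata's $\mathbb Z_2\times\mathbb Z_2$ index. By (a) the limit is nonnegative, so the index is $+1$. ∎

## V. Conclusion

For $D>1+|J^z|$, the absence of string order inferred numerically for $S=2$ in Ref. [7] is a theorem for every integer spin. On the line $J^z=1$, any string-ordered phase of Oshikawa's sequence must lie at $D\le2$, however large $S$ is. The large-$D$ phase, by comparison, is expected to begin only at $D$ of order $S^2$. For $S=1$ the same bound shows that the topological phase at the isotropic point ends at or before $D=2$.

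The mechanism is that the single-ion term completes the exchange terms to a sum of squares. The resulting random evolution keeps each spin in the plane, where integer spin makes all overlaps nonnegative. The cost of completing the squares is $1+|J^z|$ per site, whatever the spin length.

The proof also covers the quartic anisotropy of Ref. [15] when its sign is negative. For $S=2$,

$$
(S^z)^4=4(S^z)^2-\tfrac32\left(1-e^{i\pi S^z}\right).
$$

If $D_4\le0$, the last term adds to $-H$ a nonnegative multiple of a twist, whose exponential preserves $K$. The theorem therefore holds for $D_4\le0$ and $D+4D_4>1+|J^z|$, with $\delta=D+4D_4-1-|J^z|$.

We have not proved the full statement of Ref. [7]. The region $D\le1+|J^z|$ contains the isotropic point, the couplings at which that work extracted string exponents, and the corner disputed in Refs. [13–15]. Our argument also gives no decay rate. Since the $S=1$ chain has a nontrivial phase in that region, a proof of absence there for $S=2$ will have to use more than the integrality of the spin.
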